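# Complete reducibility and cocharacter-closed orbits under field extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate, Martin and Röhrle used the Tits Centre Conjecture to show that complete reducibility in a connected reductive group is invariant under separable algebraic field extensions. We prove invariance under every extension that is linearly disjoint from one finite purely inseparable extension. We prove this for cocharacter-closed orbits in arbitrary affine schemes, and for an optimal class of groups that contains all pseudo-reductive groups, connected or not. The proof does not use the Centre Conjecture. We also show that complete reducibility in a connected reductive group is invariant under all field extensions if the characteristic does not divide the order of the Weyl group, and that this condition is sharp.

## 1. Introduction

Let $k$ be a field with separable closure $k_s$ and algebraic closure $\bar k$. In characteristic $0$, read $k^{1/p}$ as $k$. Throughout, $G$ is a smooth affine $k$-group, not necessarily connected. It acts on an affine $k$-scheme $X$ of finite type, and $x\in X(k)$.

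For an extension $K/k$, let $Y_K(G)$ be the set of cocharacters of $G_K$. Each $\lambda\in Y_K(G)$ defines subgroups $P_\lambda=U_\lambda\rtimes L_\lambda$ (see §2). Put
$$D_K(x)=\{\lambda\in Y_K(G): x_\lambda:=\lim_{a\to0}\lambda(a)x\text{ exists}\}.$$
We call $x$ *cocharacter-closed over $K$* if $x_\lambda\in G(K)x$ for all $\lambda\in D_K(x)$.

A closed subgroup scheme $H\subseteq G$ is *$G$-completely reducible ($G$-cr) over $K$* if, whenever $H_K\subseteq P_\lambda$ with $\lambda\in Y_K(G)$, we have $H_K\subseteq uL_\lambda u^{-1}$ for some $u\in U_\lambda(K)$. For connected reductive $G$ this is Serre's definition [Se].

### Previous results

To my knowledge, the best previous results are the following. All assume that $G^0$ is reductive.

* For connected $G$, complete reducibility is invariant under separable algebraic extensions. This is [BMR10, Thm. 1.1] for subgroups and [BHMR15, Thm. 5.5] for Lie subalgebras. The proofs use the Centre Conjecture, proved case by case by Mühlherr–Tits, Leeb–Ramos-Cuevas and Ramos-Cuevas. Extensions of algebraically closed fields are treated in [BMR05, Thm. 5.3].
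* Cocharacter-closedness descends along separable algebraic extensions [BHMR17, Prop. 5.5]. It ascends if the reduced geometric stabiliser has a maximal torus defined over $k$ [BHMR17, Thm. 5.7]. It also ascends if $D_{k_s}(x)$ defines a subcomplex of the building, if the stabiliser has nilpotent identity component, or if all simple factors of $G^0$ have rank one [BHMR15, Thms. 1.1, 1.3].
* Along inseparable extensions, complete reducibility can fail to ascend and can fail to descend [BMR05, BMRT10, BLU]. It descends along algebraic extensions when centralisers are smooth [BHMR17, §9].

### New results

Consider the condition

$(*)$ every torus of $G_{k_s}$ centralises the $k_s$-unipotent radical of $G^0_{k_s}$.

It holds if $G^0$ is reductive or pseudo-reductive.

Given a finite extension $k'/k$ inside $k^{1/p}$, say that $K/k$ *avoids* $k'$ if $K\otimes_kk'$ is reduced, that is, if $K$ and $k'$ are linearly disjoint over $k$. A separable extension, algebraic or not, avoids every such $k'$.

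**Theorem A.**

1. *Suppose $G$ satisfies $(*)$. There is a finite extension $k'/k$ inside $k^{1/p}$, depending on $x$, such that for every extension $K/k$ avoiding $k'$,*
$$x\text{ is cocharacter-closed over }k\iff x\text{ is cocharacter-closed over }K.$$
*Likewise, for each closed subgroup scheme $H\subseteq G$ there is such a $k'$ with the property that, for every $K$ avoiding $k'$, $H$ is $G$-cr over $k$ if and only if it is $G$-cr over $K$.*
2. *Suppose $G$ does not satisfy $(*)$. Then there are a separable extension $K_0/k$, a quadratic Galois extension $K/K_0$, and a vector in a $G_{K_0}$-module that is cocharacter-closed over $K_0$ but not over $K$.*

Part (1) settles Galois ascent with no hypothesis on $x$. It also applies to Lie subalgebras and to relative complete reducibility (Lemma 4.2). The method of [BMR10] does not reach the latter, as the final remark of that paper explains.

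**Theorem B.** *Let $G$ be connected reductive with absolute Weyl group $W$, and let $\operatorname{char}k=p>0$.*

1. *Suppose $p\nmid|W|$. For every closed subgroup scheme $H\subseteq G$ and every extension $K/k$, $H$ is $G$-cr over $k$ if and only if it is $G$-cr over $K$.*
2. *Suppose $p$ divides $|W|$, $G$ is split and $k$ is imperfect. Then some closed subgroup scheme is $G$-cr over $k$ but not over $\bar k$.*

For example, in type $E_8$ no separability hypothesis is needed once $p\ge11$. The new implication in (1) is ascent.

The proofs rest on two further theorems.

**Theorem C.** *Let $G$ be arbitrary and $\lambda\in D_k(x)$. If $x_\lambda\in G(k_s)x$, then $x_\lambda\in U_\lambda(k)x$.*

For reductive groups, such conjugacy results were known over perfect fields [BMRT13, Thms. 3.1, 3.3], for cocharacter-closed orbits, and under hypotheses on the stabiliser [BHMR17, Cor. 5.1 and §7].

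**Theorem D.** *Suppose $G$ satisfies $(*)$ and $x$ is not cocharacter-closed over $k_s$. Let $\Gamma$ be the stabiliser of the set $D_{k_s}(x)$ in $G(k_s)\rtimes\operatorname{Gal}(k_s/k)$. Then there is $\lambda\in D_k(x)$ with*
$$x_\lambda\notin G(k_s)x,\qquad \Gamma\cdot\lambda\subseteq P_\lambda(k_s)\cdot\lambda .$$
*In particular $G_x(k_s)\subseteq P_\lambda(k_s)$. One can choose $\lambda$ to centralise any given $k$-torus that fixes $x$.*

This is a rational analogue of Kempf's theorem, of the kind described as unknown in [BHMR15, §1]. For reductive $G$ it gives a centre, in the sense of [BHMR15, §3], for the destabilising locus of $x$, even when that locus is not a subcomplex. We make no claim about arbitrary convex subsets of buildings.

The main difficulty is that $x_\lambda$ can be conjugate to $x$ over $\bar k$ without being conjugate over $k_s$. Kempf's theory then has no closed invariant set to work with. We show that after a suitable Weil restriction the two points lie in different geometric orbits.

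## 2. Preliminaries

We embed $X$ equivariantly as a closed subscheme of a finite-dimensional $G$-module $V$, and so assume $X=V$. Stabilisers, centralisers and transporters are scheme-theoretic.

A cocharacter $\lambda\in Y_K(G)$ gives a grading $V_K=\bigoplus_n V_{\lambda,n}$ and a filtration $V_{\lambda,\ge n}$. Let $\operatorname{ord}_\lambda(v)$ be the least weight occurring in $v$, with $\operatorname{ord}_\lambda(0)=\infty$. Then $\lambda\in D_K(x)$ means $\operatorname{ord}_\lambda(x)\ge0$, and $x_\lambda$ is the component of weight $0$.

In a faithful module, $P_\lambda$ is the stabiliser of the filtration and $L_\lambda$ is the stabiliser of the grading. The group $U_\lambda$ is the kernel of the action of $P_\lambda$ on the associated graded space. We use these facts from [CGP, §2.1]:

* The three groups are smooth, and $U_\lambda$ is connected and split unipotent.
* Multiplication $U_\lambda\times P_{-\lambda}\to G$ is an open immersion.
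* The same statements hold after intersecting with a smooth subgroup normalised by $\lambda$.

In every module, $P_\lambda$ preserves the filtration and $U_\lambda$ acts trivially on the associated graded space. Hence $\operatorname{ord}_{g\cdot\lambda}=\operatorname{ord}_\lambda$ for $g\in P_\lambda(K)$. Also, for $\lambda\in D_K(x)$ and $u\in U_\lambda(K)$,
$$ux=x_\lambda\iff u^{-1}\cdot\lambda\text{ fixes }x\iff -(u^{-1}\cdot\lambda)\in D_K(x).\tag{2.1}$$
Since $L_\lambda$ is the centraliser of $\lambda$, the relation $g\cdot\lambda\in P_\lambda(K)\cdot\lambda$ forces $g\in P_\lambda(K)$.

Every $k$-torus of a smooth affine group lies in a geometrically maximal $k$-torus. Over a separably closed field, maximal tori are rationally conjugate. For a closed subgroup scheme $N\subseteq G$, the closure of $N(k_s)$ descends to a smooth $k$-subgroup $N^\natural$, which contains all tori of $N$.

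Let $\|\lambda\|^2$ be the sum of the squares of the weights of $\lambda$, with multiplicity, in a fixed faithful module. This is invariant under conjugation and under the Galois group. On the cocharacter lattice of any torus it is a positive definite integral quadratic form.

Any two pseudo-parabolic subgroups of a smooth connected affine group contain a common maximal split torus [CGP, Prop. C.2.7]. Under $(*)$, each $P_\lambda\cap G^0_{k_s}$ contains the $k_s$-unipotent radical, so it is pseudo-parabolic. Thus $(*)$ implies:

**(T)** For $\lambda,\mu\in Y_{k_s}(G)$ there are $g\in P_\lambda(k_s)$ and $h\in P_\mu(k_s)$ such that $g\cdot\lambda$ and $h\cdot\mu$ commute.

**Weil restriction.** Let $k/F$ be finite and purely inseparable. Then $k\otimes_FF_s=k_s$, and the two absolute Galois groups agree. The smooth affine $F$-group $\mathcal G=R_{k/F}(G)$ acts on $V$ viewed as an $F$-vector space. Adjunction gives
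$$\mathcal G(F_s)=G(k_s),\qquad Y_{F_s}(\mathcal G)=Y_{k_s}(G).$$
These identifications respect conjugation, Galois actions, and the gradings of $V\otimes_FF_s=V_{k_s}$. Taking $V$ faithful shows that the subgroups of $\mathcal G$ attached to $\lambda\in Y_k(G)$ are the Weil restrictions of $P_\lambda,L_\lambda,U_\lambda$, and similarly over $k_s$. In particular $\mathcal G$ inherits (T) from $G$.

## 3. Schemes without separable points

**Lemma 3.1.** *Let $Z$ be a $k$-scheme of finite type with $Z(k_s)=\emptyset$. There is a finite extension $k'/k$ inside $k^{1/p}$ such that $Z(K)=\emptyset$ for every $K$ avoiding $k'$.*

*Proof.* Finitely many fields $k'$ can be replaced by their compositum, so we may assume $Z=\operatorname{Spec}R\ne\emptyset$. We use noetherian induction.

A nonempty geometrically reduced scheme of finite type has a $k_s$-point. So $Z$ is not geometrically reduced, and $R\otimes_kk_1$ has a nonzero nilpotent element for some finite $k_1\subseteq k^{1/p}$. Write this element as $\sum f_i\otimes c_i$, where $(c_i)$ is a $k$-basis of $k_1$. If $K$ avoids $k_1$, every $k$-homomorphism $R\to K$ kills all the $f_i$. Apply the induction hypothesis to the proper closed subscheme that they define. ∎

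The next lemma is in the spirit of the prolongations used in the model theory of separably closed fields.

**Lemma 3.2.** *Let $Z$ be an affine $k$-scheme of finite type with $Z(k_s)=\emptyset$. There is a subfield $F\subseteq k$, with $k/F$ finite and purely inseparable, such that $R_{k/F}(Z)=\emptyset$.*

*Proof.* If $k$ is perfect, then $Z=\emptyset$ and we take $F=k$. Otherwise fix a $p$-basis $B$ of $k$. For each pair $i=(S,q)$, with $S\subseteq B$ finite and $q$ a power of $p$, put $F_i=k^q(B\setminus S)$. These fields form a decreasing directed family.

The monomials in $B$ with all exponents less than $q$ form a basis of $k$ over $k^q$. Hence $k/F_i$ is finite and purely inseparable, and for every $k$-algebra $\Omega$,
$$k\otimes_{F_i}\Omega=\Omega[t_b:b\in S]/(t_b^q:b\in S),\qquad t_b=b\otimes1-1\otimes b .$$
The affine schemes $J_i=R_{k/F_i}(Z)\times_{F_i}\operatorname{Spec}k$ satisfy $J_i(\Omega)=Z(k\otimes_{F_i}\Omega)$. Here the $k$-algebra structure on the tensor product comes from the left factor. The $J_i$ form an inverse system.

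Suppose every $J_i$ is nonempty. The direct limit of their coordinate rings is then nonzero, so it maps to a field $\Omega$. We obtain compatible points of the $J_i$, and hence a point of $Z$ with values in
$$\Lambda=\varprojlim_i\,(k\otimes_{F_i}\Omega).$$
This is the ring of all formal series over $\Omega$ in the variables $t_b$, $b\in B$. It is a domain, since two nonzero series stay nonzero when all variables outside a suitable finite set are set to zero.

The structure map $\iota:k\to\Lambda$ sends $b$ to $b+t_b$. The derivations $\partial/\partial t_b$ extend to $E=\operatorname{Frac}\Lambda$, and $\partial\iota(c)/\partial t_b=\delta_{bc}$ for $b,c\in B$. So $\iota(B)$ is $p$-independent in $E$. By Mac Lane's criterion, $E$ is separable over $\iota(k)$. Since $Z(E)\neq\emptyset$, this contradicts Lemma 3.1. ∎

## 4. Proof of Theorem C

*Step 1: $k$ is algebraically closed.* We use the open cell, as in [BMRT13, Thm. 3.3]. The set $U_\lambda P_{-\lambda}x_\lambda$ is a $\lambda$-stable open neighbourhood of $x_\lambda$ in the orbit $Gx$. It therefore contains $\lambda(a)x$ for some $a\ne0$, and so it contains $x$. Thus $ux=gx_\lambda$ for some $u\in U_\lambda(k)$ and $g\in P_{-\lambda}(k)$. The left side has only weights $\ge0$, and the right side has only weights $\le0$. Hence $ux=x_\lambda$.

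*Step 2: a separable solution.* For general $k$, let $Z$ be the scheme $\{u\in U_\lambda:ux=x_\lambda\}$. Let $k/F$ be finite and purely inseparable. The points $x$ and $x_\lambda$ are conjugate under $R_{k/F}(G)(F_s)$. Step 1, applied to $R_{k/F}(G)$ over $\bar F$, shows that $R_{k/F}(Z)\neq\emptyset$. This holds for every such $F$, so Lemma 3.2 gives $Z(k_s)\ne\emptyset$.

*Step 3: descent* (compare [BMRT13, Thm. 3.1]). The smooth group $N=(G_{x_\lambda})^\natural$ contains the image of $\lambda$. So $N\cap U_\lambda$ is split unipotent and has trivial Galois $H^1$. The Galois set $Z(k_s)$ is a principal homogeneous space under $(N\cap U_\lambda)(k_s)$. Hence $Z(k)\ne\emptyset$. ∎

The same method removes the stabiliser hypothesis from [BHMR17, Thm. 1.5(iv)] for rational points.

**Corollary 4.1.** *Let $x_0,\dots,x_n\in X(k)$, where each $x_{i+1}$ is a limit of $x_i$ along a $k$-cocharacter. If $x_n\in G(k)x_0$, then all $x_i$ lie in $G(k)x_0$.*

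*Proof.* For every $F$ as above, the geometric $R_{k/F}(G)$-orbits of the $x_i$ have the same closure, so they coincide. Lemma 3.2, applied to transporters, gives $x_{i+1}\in G(k_s)x_i$. Now apply Theorem C. ∎

We can now translate complete reducibility into cocharacter-closedness, using a version of the generic tuples of [BMRT13]. Call any closed subscheme $H\subseteq V$ *$G$-cr over $K$* if, whenever $H_K\subseteq V_{\lambda,\ge0}$ with $\lambda\in Y_K(G)$, some $U_\lambda(K)$-conjugate of $\lambda$ fixes $H_K$ pointwise.

For $H\subseteq G\subseteq\mathrm{SL}(V_0)\subseteq\operatorname{End}(V_0)$, with the conjugation action, this is the definition in §1. Taking $H\subseteq\operatorname{Lie}G$ gives the notion for Lie subalgebras. Taking $H$ inside a larger group containing $G$ gives relative complete reducibility [BMRT11], formulated with $K$-cocharacters of $G$.

**Lemma 4.2.** *Let $z\in V^n$ be a tuple spanning the smallest linear subspace that contains the scheme $H$. For every $K/k$, $H$ is $G$-cr over $K$ if and only if $z$ is cocharacter-closed over $K$.*

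*Proof.* The span of $H$ is the annihilator of $\ker(V^*\to k[H])$, so it commutes with field extension. Thus $H_K\subseteq V_{\lambda,\geq0}$ if and only if $\lambda\in D_K(z)$. Similarly, a cocharacter fixes $H_K$ pointwise if and only if it fixes $z$. Apply (2.1) and Theorem C over $K$. ∎

## 5. Proof of Theorem D

We first record the optimality argument of Kempf [Ke] and Hesselink [Hes], which needs only (T).

**Proposition 5.1.** *Let $k$ be separably closed and let $G$ satisfy* (T). *Let $w$ be a nonzero vector in a $G$-module, and suppose $\operatorname{ord}_\nu(w)>0$ for some $\nu\in D_k(x)$. Then $\operatorname{ord}_\lambda(w)/\|\lambda\|$ attains a maximum on $D_k(x)\setminus\{0\}$.*

*Call the maximisers optimal for $(x,w)$. If $\lambda$ is optimal, the optimal cocharacters of the same norm form the set $P_\lambda(k)\cdot\lambda$. No two distinct members of this set commute.*

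*Proof.* Fix a maximal torus $T$. For $g\in G(k)$, define a polyhedron $\Pi_g\subseteq Y_k(T)\otimes\mathbb R$ by the inequalities $\langle\mu,\chi\rangle\ge0$ for the weights $\chi$ occurring in $gx$, and $\langle\mu,\psi\rangle\ge1$ for the weights $\psi$ occurring in $gw$.

Only finitely many polyhedra occur. None contains $0$, and at least one is nonempty. Each nonempty one has a point of least norm, and this point is rational. Every cocharacter is conjugate into $T$, so the reciprocal of the smallest of these norms is the required maximum.

Let $\lambda,\mu$ be optimal of the same norm. If they commute, then $\lambda+\mu\in D_k(x)$ and
$$\operatorname{ord}_{\lambda+\mu}(w)\ge\operatorname{ord}_\lambda(w)+\operatorname{ord}_\mu(w).$$
Optimality gives $\|\lambda+\mu\|\ge\|\lambda\|+\|\mu\|$, so $\lambda=\mu$.

In general, choose $g,h$ as in (T). Conjugating a cocharacter within its own group $P$ preserves optimality. So $g\cdot\lambda=h\cdot\mu$. It follows that $P_\lambda=P_\mu$ and $\mu\in P_\lambda(k)\cdot\lambda$. ∎

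*Proof of Theorem D.* Write $D=D_{k_s}(x)$, and call $\lambda\in D$ *proper* if $x_\lambda\notin G(k_s)x$. By Theorem C over $k_s$ and (2.1), properness depends only on the set $D$. Fix a proper $\nu\in D$. Note that $\Gamma$ contains the Galois group and $G_x(k_s)$.

The subspace $\bigcap_{\lambda\in D}V_{\lambda,\ge0}$ of $V_{k_s}$ contains $x$ and is $\Gamma$-stable. So it has a basis $z\in V^n$ defined over $k$, and $D_{k_s}(z)=D$. Let $G'=G\times\mathrm{GL}_n$ act on $V^n=V\otimes k^n$. Then
$$\Gamma z\subseteq\mathrm{GL}_n(k_s)z.\tag{5.1}$$
The group $U_\nu$ is the same in $G$ and in $G'$. So Theorem C for $G'$ shows that $z_\nu\notin G'(k_s)z$.

Let $\Sigma\subseteq V^n$ be the finite étale $k$-subscheme given by the Galois orbit of $z_\nu$. The $k$-scheme $\{g\in G':gz\in\Sigma\}$ has no $k_s$-point. Choose $F$ for this scheme by Lemma 3.2, and put $\mathcal G=R_{k/F}(G)$ and $\mathcal G'=R_{k/F}(G')$. Then $z_\nu\notin\mathcal G'(\bar F)z$. Hence $z_\nu$ lies in the boundary
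$$\partial=\overline{\mathcal G'z}\setminus\mathcal G'z .$$

Give $\partial$ its reduced $F$-scheme structure. It is $\mathcal G'$-stable because $\mathcal G'$ is smooth. A finite-dimensional submodule generating its ideal defines a $\mathcal G'$-equivariant $F$-morphism $f$ from $V^n$ to a $\mathcal G'$-module, with zero locus $\partial$. Put $w=f(z)\ne0$.

For $\lambda\in D$, viewed as a cocharacter of $\mathcal G$, we have $\operatorname{ord}_\lambda(w)>0$ exactly when $z_\lambda\in\partial$. This holds for $\nu$, and it implies that $\lambda$ is proper. Moreover, $\mathrm{GL}_n(k_s)$ commutes with $\mathcal G_{F_s}$, so (5.1) gives
$$\operatorname{ord}_{\gamma\cdot\lambda}(w)=\operatorname{ord}_\lambda\bigl(f(\gamma^{-1}z)\bigr)=\operatorname{ord}_\lambda(w)\qquad(\gamma\in\Gamma).$$

Apply Proposition 5.1 to $\mathcal G_{F_s}$ and $(z,w)$. Choose an optimal $\lambda_1$, and let $P=P_{\lambda_1}\subseteq G_{k_s}$. The set $\Lambda=P(k_s)\cdot\lambda_1$ is $\Gamma$-stable and consists of proper cocharacters. Hence $P$ descends to $k$ and contains $G_x(k_s)$.

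Any given $k$-torus fixing $x$ therefore lies in a maximal $k$-torus $T$ of $P$. Some member $\lambda$ of $\Lambda$ factors through $T_{k_s}$, and by Proposition 5.1 only one does. So $\lambda$ is Galois-invariant, and it has all the stated properties. ∎

**Corollary 5.2.** *Suppose $G$ satisfies $(*)$. Let $S$ be a $k$-torus fixing $x$, and put $L=Z_G(S)$. Then $x$ is cocharacter-closed over $k$ for $G$ if and only if it is so for $L$.*

*Proof.* Suppose $x$ is not cocharacter-closed over $k$ for $G$. By Theorem C the same holds over $k_s$. Theorem D then supplies a $k$-cocharacter of $L$ whose limit lies outside $G(k)x$.

Conversely, suppose $x$ is cocharacter-closed for $G$, and let $\lambda\in D_k(x)\cap Y_k(L)$. By Theorem C, some $\mu\in U_\lambda(k)\cdot\lambda$ fixes $x$. The smooth group $G_x^\natural\cap P_\mu$ contains $S$ and the image of $\mu$. Conjugating $\mu$ in this group over $k_s$, we may assume that it commutes with $S$.

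We still have $\mu=u^{-1}\cdot\lambda$ for a unique $u\in U_\lambda(k_s)$. By uniqueness, $u$ commutes with $S(k_s)$. Thus $x_\lambda=ux\in L(k_s)x$, and Theorem C for $L$ finishes the proof. ∎

## 6. Proof of Theorem A(1)

By Lemma 4.2 it suffices to prove the assertion about $x$.

Suppose first that $x$ is not cocharacter-closed over $k$, and choose $\lambda\in D_k(x)$ with $x_\lambda\notin G(k)x$. By Theorem C, the transporter from $x$ to $x_\lambda$ has no $k_s$-point. Lemma 3.1 supplies the required $k'$.

Now suppose that $x$ is cocharacter-closed over $k$. By Theorem D it is so over $k_s$. By Theorem C over $K$, it suffices to show that it is so over $K_s$. Every finite subextension of $k_s^{1/p}/k_s$ lies in $k_sk'$ for some finite $k'\subseteq k^{1/p}$. If $K/k$ avoids $k'$, then $K_s/k_s$ avoids $k_sk'$. We may therefore assume that $k$ and $K$ are separably closed.

Fix a maximal torus $T$ of $G$. By Theorem C, $x$ is cocharacter-closed over $K$ if and only if the following holds for every $\lambda\in Y_k(T)$:

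$(C_\lambda)$ If $g\in G(K)$ and $gx\in V_{\lambda,\ge0}$, then $ugx\in V_{\lambda,0}$ for some $u\in U_\lambda(K)$.

This condition depends on $\lambda$ only through its signs on the weights of $T$ in $V$ and in $\operatorname{End}(V_0)$, where $V_0$ is faithful. So there are only finitely many such conditions, and it suffices to find $k'$ for one fixed $\lambda$.

Put $N=G_x^\natural$, and let $Q$ be the closed subscheme $\{g\in G:gx\in V_{\lambda,\ge0}\}$. A maximal torus of $N$ has only finitely many cocharacters of norm $\|\lambda\|$. So the cocharacters of $N$ that are $G(k)$-conjugate to $\lambda$ form finitely many $N(k)$-classes. Choose representatives $\mu_i=g_i^{-1}\cdot\lambda$ with $g_i\in G(k)$.

Let $Q_i=P_\lambda g_iN$, a locally closed orbit of $P_\lambda\times N$. The stabiliser of $g_i$ is isomorphic to $N\cap P_{\mu_i}$, which is smooth. Hence the orbit map is smooth, and
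$$Q_i(K)=P_\lambda(K)g_iN(K).\tag{6.1}$$

Let $g\in Q(k)$. By $(C_\lambda)$ over $k$, there is $u\in U_\lambda(k)$ such that $(ug)^{-1}\cdot\lambda$ fixes $x$. This is a cocharacter of $N$, so $ug\in L_\lambda(k)g_iN(k)$ for some $i$. Thus the constructible set $Q\setminus\bigcup_iQ_i$ has no $k$-point.

Write this set as a finite union of locally closed subschemes and apply Lemma 3.1. We obtain $k'$ such that $Q(K)\subseteq\bigcup_iQ_i(K)$ whenever $K$ avoids $k'$. By (6.1), each $g\in Q(K)$ then has the form $u^{-1}lg_ih$, with $u\in U_\lambda(K)$, $l\in L_\lambda(K)$ and $h\in N(K)$. So $ugx=lg_ix\in V_{\lambda,0}$, which proves $(C_\lambda)$. ∎

## 7. Proof of Theorem A(2)

We may assume $k=k_s$. Let $R$ be the $k$-unipotent radical of $G^0$, which is normal in $G$. Some cocharacter $\lambda$ does not centralise $R$. Replacing $\lambda$ by $-\lambda$ if necessary, the smooth connected group $N=R\cap U_{-\lambda}$ is nontrivial.

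Put $K=k(N\times N)$. Let $\sigma$ be the involution exchanging the factors, and put $K_0=K^\sigma$. Both fields are separable over $k$. The two projections give distinct points $u_1,u_2\in N(K)$. The cocharacters $\lambda_i=u_i\cdot\lambda$ are exchanged by $\sigma$.

Let $E_1$ be a faithful $G$-module. It has a $G$-stable filtration on whose associated graded module $E_2$ the group $R$ acts trivially. Every cocharacter has the same multiset of weights in $E_1$ as in $E_2$. Put $E=E_1\oplus E_2$. The filtrations of $\lambda_1$ and $\lambda_2$ agree on $E_2$. They differ on $E_1$, because $u_1^{-1}u_2\notin P_\lambda(K)$.

Any two filtrations of a finite-dimensional vector space are split by a common basis. Choose such bases of $(E_1)_K$ and $(E_2)_K$, and let $e_1,\dots,e_r$ be their union. Put
$$a=(\operatorname{ord}_{\lambda_1}e_j)_j,\qquad b=(\operatorname{ord}_{\lambda_2}e_j)_j .$$
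For $n\in\mathbb Z^r$, let $e^n=\bigotimes_je_j^{\otimes n_j}$, where a negative power means a power of the dual basis vector.

Choose a finite set of integral generators of the cone $\{n:n\cdot a\ge0,\ n\cdot b\ge0\}$. Let $V$ be the direct sum of $E\otimes E^*$ and of the mixed tensor powers of $E$ containing the corresponding vectors $e^n$. The subspace $V_{\lambda_1,\ge0}\cap V_{\lambda_2,\ge0}$ is $\sigma$-stable. Let $x$ be a basis of it defined over $K_0$, viewed as a vector in a direct sum of copies of $V$. Clearly $\lambda_1\in D_K(x)$.

*Claim.* If $0\ne\mu\in D_K(x)$, then on $E_K$ the function $\operatorname{ord}_\mu$ is a positive multiple of $\operatorname{ord}_{\lambda_1}$ or of $\operatorname{ord}_{\lambda_2}$.

The projections $e_j\otimes e_j^*$ lie in the span of $x$, so they preserve the filtration of $\mu$. Hence the basis $(e_j)$ splits that filtration. Put $c=(\operatorname{ord}_\mu e_j)_j$. For each chosen generator $n$ we have $n\cdot c=\operatorname{ord}_\mu(e^n)\ge0$. Farkas' lemma gives $c=sa+tb$ with $s,t\ge0$.

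Use subscripts $1,2$ for the coordinates belonging to $E_1,E_2$. Since $a_2=b_2$, the Euclidean norms satisfy
$$|sa_1+tb_1|=|c_1|=|c_2|=(s+t)|a_2|=(s+t)|a_1| .$$
As $|a_1|=|b_1|$ and $a_1\neq b_1$, this forces $st=0$. The claim follows.

Neither of the two filtrations is $\sigma$-stable. So $D_{K_0}(x)=\{0\}$, and $x$ is cocharacter-closed over $K_0$.

Suppose $x_{\lambda_1}\in G(K)x$. By Theorem C and (2.1), there is $\mu\neq0$ with $\pm\mu\in D_K(x)$. By the claim, $\operatorname{ord}_\mu$ and $\operatorname{ord}_{-\mu}$ are positive multiples of each other on $(E_2)_K$. This fails on a $\mu$-eigenvector of nonzero weight. So $x$ is not cocharacter-closed over $K$. ∎

## 8. Proof of Theorem B

We use three published results about a reductive group $G$ over an algebraically closed field.

* A closed orbit in $\overline{Gx}$ contains a limit $x_\lambda$ [Ke, Thm. 1.4]. In particular, $x$ is cocharacter-closed if and only if its orbit is closed.
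* The reduced stabiliser of a point with closed orbit has reductive identity component [Ri].
* For a finite group $\Phi$, the quotient $\operatorname{Hom}(\Phi,G)/\!/G$ has finitely many points [Ma, Thm. 1.2].

### 8.1. Reductions for part (1)

Assume $p\nmid|W|$. It suffices to treat the extension $\bar k/k$ for separably closed $k$. Indeed, this case and Theorem A(1) then give equivalences along the chain of fields $k,\ k_s,\ \bar k,\ \bar K,\ K_s,\ K$. So assume $k=k_s$.

Over any field, the parabolic and Levi subgroups of $G$ are the preimages of those of its adjoint group. We may therefore replace $G$ by any reductive group with the same adjoint group, and $H$ by the preimage of its image. The case of a torus is trivial.

So we may assume that $p\ne2$ and that $G$ is a product of groups $\mathrm{SL}_n$ with $n<p$, groups $\mathrm{SO}_n$ and $\mathrm{Sp}_{2n}$, and adjoint exceptional groups in good characteristic. Let $V$ be the direct sum of the natural modules of the classical factors and the adjoint modules of the exceptional factors. Then $G\subseteq\mathrm{SL}(V)$ is defined over $\mathbb F_p$, and the trace form $\beta$ is nondegenerate on $\mathfrak g$ [SS, I.5.3]. We omit base fields from the notation for Lie algebras.

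By Krull's intersection theorem, $k[H]$ has a finite-dimensional quotient algebra $A$ into which the image of $\operatorname{End}(V)^*$ injects. Let
$$x\in H(A)\subseteq G(A)\subseteq\operatorname{End}(V)\otimes A$$
be the resulting point. Its components in a basis of $A$ span the linear span of $H$. By Lemma 4.2, we must show that $x$, under conjugation by $G$, is cocharacter-closed over $k$ if and only if it is so over $\bar k$. Write $\bar A=A\otimes_k\bar k$.

### 8.2. Three lemmas over $\bar k$

The first lemma is a form of Richardson's argument for reductive pairs. For $B=\bar k$, see [BMRT10, Her].

**Lemma 8.1.** *Let $B$ be $\bar k$ or the dual numbers $\bar k[\epsilon]$. Let $A'\neq0$ be a finite-dimensional commutative $\bar k$-algebra, and let $z\in G(A'\otimes B)$. Then the centraliser $Z$ of $z$ in $R_{B/\bar k}(G_B)$ is smooth.*

*Proof.* Let $\pi:\operatorname{End}(V)\to\mathfrak g$ be the orthogonal projection. The map $\varphi:G\to\mathfrak g$, $g\mapsto\pi(g-1)$, is equivariant and is étale at $1$.

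Let $(R,\mathfrak n)$ be a finite local $\bar k$-algebra. Then $\varphi$ maps $\ker(G(B\otimes R)\to G(B))$ bijectively onto $\mathfrak g\otimes B\otimes\mathfrak n$. The same holds with $A'\otimes B$ in place of $B$. So an element $g$ of this kernel commutes with $z$ if and only if $\varphi(g)$ does, that is, if and only if $\varphi(g)\in\operatorname{Lie}(Z)\otimes\mathfrak n$. Thus the completion of $Z$ at $1$ is that of a vector space. ∎

Choosing $A'$ as we chose $A$, we see that centralisers of closed subgroup schemes of $G$ are smooth.

**Lemma 8.2.** *Let $y\in G(\bar A)$ have closed orbit. Put $C=G_y^0$ and $M=Z_G(C)$. Then $C$ is reductive and $G$-cr, $y\in M(\bar A)$, and $C=Z_G(M)^0$. Moreover,*
$$\mathfrak g=\mathfrak m\oplus\mathfrak m^\perp,\qquad[\mathfrak c,\mathfrak g]\subseteq\mathfrak m^\perp .$$

*Proof.* Both groups are smooth, and $C$ is reductive. By definition $y\in M(\bar A)$. Hence $C\subseteq Z_G(M)\subseteq G_y$, which gives $C=Z_G(M)^0$.

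Let $z$ be a basis of the linear span of $C$, so that $G_z=M$. Suppose its orbit is not closed. Theorem D gives $\mu\in D_{\bar k}(z)$ with $z_\mu\notin Gz$ and $M\subseteq P_\mu$. Then $\mu\in D_{\bar k}(y)$. By Theorem C, after conjugating $\mu$ by $U_\mu$, we may assume that $\mu$ fixes $y$. Now $\mu$ is a cocharacter of the connected reductive group $C$, and $C\subseteq P_\mu$. So $\mu$ is central in $C$ and fixes $z$, a contradiction. Hence $C$ is $G$-cr and $M^0$ is reductive.

Let $S$ be a maximal torus of $M$, and put $L=Z_G(S)\supseteq C$. The maximal central torus of $L$ contains $S$ and lies in $M$, so it equals $S$. Let $T$ be a maximal torus of $L$, and let $W_L\subseteq W$ be the Weyl group of $L$. Then $Y(S)=Y(T)^{W_L}$.

Since $p\nmid|W_L|$, it follows that $\mathfrak s=\mathfrak t^{W_L}$. The form $\beta$ is nondegenerate on $\mathfrak t=\mathfrak g^T$. By averaging over $W_L$, it is nondegenerate on $\mathfrak s$.

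For a root $\alpha$ of $(M^0,S)$, choose root vectors $e_{\pm\alpha}$. The element $[e_\alpha,e_{-\alpha}]\in\mathfrak s$ is nonzero because $p\ne2$. So for some $s\in\mathfrak s$,
$$0\ne\beta(s,[e_\alpha,e_{-\alpha}])=d\alpha(s)\,\beta(e_\alpha,e_{-\alpha}).$$
The root decomposition now shows that $\beta$ is nondegenerate on $\mathfrak m$. Finally, $[\mathfrak c,\mathfrak m]=0$ and the invariance of $\beta$ give $[\mathfrak c,\mathfrak g]\subseteq\mathfrak m^\perp$. ∎

The third lemma adapts an observation of Ramanan and Ramanathan [RR].

**Lemma 8.3.** *Let $\lambda$ be optimal for a pair $(y,w)$. Put $m=\operatorname{ord}_\lambda(w)$, and let $w_m$ be the component of $w$ of weight $m$. Then every element of $G(\bar k)$ fixing $y_\lambda$ and $w_m$ lies in $P_\lambda$.*

*Proof.* Let $\mu$ be optimal for $(y_\lambda,w_m)$. By Proposition 5.1, every element that fixes $y_\lambda$ and scales $w_m$ lies in $P_\mu$. In particular the image of $\lambda$ does, so we may choose $\mu$ to commute with $\lambda$.

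For large $n$ we have $n\lambda+\mu\in D_{\bar k}(y)$ and
$$\operatorname{ord}_{n\lambda+\mu}(w)=nm+\operatorname{ord}_\mu(w_m)\ge\frac m{\|\lambda\|}\bigl(n\|\lambda\|+\|\mu\|\bigr).$$
Optimality of $\lambda$ forces $\|n\lambda+\mu\|=n\|\lambda\|+\|\mu\|$. So $\mu$ is a positive multiple of $\lambda$, and $P_\mu=P_\lambda$. ∎

### 8.3. Proof of part (1)

Suppose the geometric orbit of $x$ is closed, and let $\lambda\in D_k(x)$. The transporter from $x$ to $x_\lambda$ is nonempty, and it is smooth by Lemma 8.1. So it has a $k$-point. This proves descent.

Now suppose the geometric orbit of $x$ is not closed. Let $O\subseteq G(\bar A)$ be the closed orbit in its closure. Over $\bar k$, choose an equivariant morphism $f$ from $\operatorname{End}(V)\otimes\bar A$ to a $G$-module whose components generate the radical ideal of $O$.

Let $P\subseteq G_{\bar k}$ be the parabolic subgroup of a cocharacter optimal for $(x,f(x))$. Let $k'$ be the residue field of the corresponding point of the $k$-scheme $\operatorname{Par}(G)$ of parabolic subgroups. Then $k'/k$ is finite and purely inseparable, and $k'$ is separably closed. Since $P$ has a split maximal $k'$-torus, there is an optimal $\lambda_1\in Y_{k'}(G)$ with $P_{\lambda_1}=P$. As $x_{\lambda_1}\in O$, it suffices to prove that $k'=k$.

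**Normalisation.** We find $g\in G(k')$ and $\lambda\in Y_k(G)$ such that $y=gxg^{-1}$ has the following properties.

(a) $\lambda$ is optimal for $(y,f(y))$, and $P=g^{-1}P_\lambda g$.

(b) The groups $C$ and $M$ attached to $y_0=y_\lambda$ by Lemma 8.2 are defined over $k$.

(c) The weight decomposition of $y$ is $y_0+y_m+(\text{higher weights})$, with $m>0$ and $y_m\notin[\mathfrak g,y_0]$.

The group $C_1=G_{x_{\lambda_1}}^0$ is split reductive over $k'$. So it has a model over $\mathbb F=\overline{\mathbb F}_p\subseteq k$, and its $\mathbb F$-points form a dense locally finite subgroup. Choose a finite subgroup $\Phi\subseteq C_1(k')$ with the same linear span as $C_1$. By Lemmas 8.2 and 4.2, the inclusion $\Phi\to G$ has closed orbit.

The quotient $\operatorname{Hom}(\Phi,G)/\!/G$ is finite and defined over $\mathbb F$. Hence every closed orbit over $\bar k$ contains an $\mathbb F$-point. The transporter to such a point is smooth, so there is $g\in G(k')$ with $g\Phi g^{-1}\subseteq G(\mathbb F)$.

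Then $M=Z_G(g\Phi g^{-1})$ and $C=Z_G(M)^0=gC_1g^{-1}$ are defined over $k$. Multiply $g$ on the left by an element of $C(k')$ so that $\lambda=g\cdot\lambda_1$ factors through a maximal $k$-torus of $C$. This gives (a) and (b).

Left multiplication of $g$ by $U_\lambda(k')$, with $\lambda$ fixed, preserves (a), (b) and $y_0$. Use it to maximise $m=\operatorname{ord}_\lambda(y-y_0)$. This is possible because $y\notin O$ and there are only finitely many weights.

Suppose $y_m=[\eta,y_0]$. We may take $\eta\in\mathfrak g$ of weight $m$ and rational over $k'$. A product of root elements gives $u\in U_\lambda(k')$ with $u=1-\eta+(\text{weights}>m)$ in $\operatorname{End}(V)$. Conjugation by $u$ increases $m$, a contradiction. This proves (c).

The stabiliser of $y_0$ is smooth, so $\ker df_{y_0}=T_{y_0}O=[\mathfrak g,y_0]$. Expanding $f(\lambda(t)\cdot y)$ in $t$ shows that the lowest component of $f(y)$ is
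$$w_m=df_{y_0}(y_m)\neq0 .$$
Also $(\lambda(t)\cdot y)y_0^{-1}\equiv1+t^my_my_0^{-1}\pmod{t^{m+1}}$. Hence $y_m=vy_0$ with $v\in\mathfrak g\otimes A$.

**Differentiation.** Suppose $k'\ne k$, and let $\delta$ be a nonzero $k$-derivation of $k'$. Put $\xi=\delta(g)g^{-1}\in\mathfrak g$. Since $\delta x=0$,
$$\delta y=[\xi,y].\tag{8.1}$$

The homomorphisms $1$ and $1+\epsilon\delta$ from $k'$ to $k'[\epsilon]$ are distinct. They give distinct points of $\operatorname{Par}(G)$, because $k'$ is the residue field of $P$. The second sends $g$ to $(1+\epsilon\xi)g$. By (a), it follows that $\xi\notin\operatorname{Lie}P_\lambda$. Let $\xi_{-j}\ne0$, with $j>0$, be the lowest component of $\xi$.

As $\lambda$ is defined over $k$, the derivation $\delta$ preserves weights. The component of weight $-j$ in (8.1) gives $[\xi_{-j},y_0]=0$, so $\xi_{-j}\in\mathfrak c$. The component of weight $m-j$ gives
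$$[\xi_{-j},y_m]+[\xi_{m-j},y_0]=\begin{cases}\delta y_0&\text{if }j=m,\\0&\text{otherwise.}\end{cases}$$
Since $y_0\in M(A\otimes k')$ and $M$ is defined over $k$, we have $\delta(y_0)y_0^{-1}\in\mathfrak m\otimes A$. Multiplying the last equation on the right by $y_0^{-1}$ therefore yields
$$[\xi_{-j},v]+(1-\operatorname{Ad}y_0)\xi_{m-j}\in\mathfrak m\otimes A .$$

By Lemma 8.2, the first term lies in $\mathfrak m^\perp\otimes A$, and $\operatorname{Ad}y_0$ preserves both $\mathfrak m\otimes A$ and $\mathfrak m^\perp\otimes A$. Let $\eta$ be the $\mathfrak m^\perp$-component of $\xi_{m-j}$. Projecting to $\mathfrak m^\perp\otimes A$ and multiplying by $y_0$ gives
$$[\xi_{-j},y_m]+[\eta,y_0]=0 .$$
Thus $\xi_{-j}+\epsilon\eta\in\operatorname{Lie}Z$, where $Z$ is the centraliser in $R_{\bar k[\epsilon]/\bar k}(G)$ of
$$y_0+\epsilon y_m=(1+\epsilon v)y_0\in G(\bar A[\epsilon]).$$

Write a point of $Z(\bar k)$ as $(1+\epsilon\zeta)c$, with $\zeta\in\mathfrak g$ and $c\in G(\bar k)$. Then $c$ fixes $y_0$, and $c\cdot y_m+[\zeta,y_0]=y_m$. Applying $df_{y_0}$ shows that $c$ fixes $w_m$. By Lemma 8.3, $c\in P_\lambda$.

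The group $Z$ is smooth by Lemma 8.1, so the projection $Z\to G$ factors through $P_\lambda$. Hence $\xi_{-j}\in\operatorname{Lie}P_\lambda$, a contradiction. Therefore $k'=k$. ∎

### 8.4. Proof of part (2)

We start from the standard example in $\mathrm{PGL}_p$. Choose $t\in k\setminus k^p$, and let $h\in\mathrm{PGL}_p(k)$ be the class of multiplication by $t^{1/p}$ on $k(t^{1/p})$. The group $\langle h\rangle$ has order $p$ and lies in no proper parabolic $k$-subgroup. Over $\bar k$ it lies in a Borel subgroup but in no torus. So it is $\mathrm{PGL}_p$-cr over $k$ but not over $\bar k$.

By the list of orders of Weyl groups, either the Dynkin diagram of $G$ has a subdiagram of type $A_{p-1}$, or $p=3$ and it has a component of type $G_2$.

In the first case, $G$ has a split Levi subgroup $L$ with adjoint group $\mathrm{PGL}_p$. The preimage $H\subseteq L$ of $\langle h\rangle$ is $L$-cr over $k$ but not over $\bar k$. By Lemma 4.2 and Corollary 5.2, the same holds for $G$.

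In the second case we may assume $G=G_2$, by taking preimages under $G\to G_2$. Let $H$ be the preimage of $\langle h\rangle$ in the long root subgroup $\mathrm{SL}_3$. The $7$-dimensional orthogonal module restricts to $H$ as $k\oplus k^3\oplus(k^3)^*$. The first summand is non-isotropic, and the other two are irreducible over $k$.

Every proper parabolic $k$-subgroup of $G_2$ stabilises an isotropic line or plane, so none contains $H$. Over $\bar k$, the group $H$ lies in a Borel subgroup and contains a nontrivial unipotent element. So $H$ is $G$-cr over $k$ but not over $\bar k$. ∎
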